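\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[textwidth=16.4cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
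\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\MF}{MF}

\begin{document}

\title[Polynomials from difference sets with Singer parameters]{Merit factors and Mahler measures of polynomials from difference sets with Singer parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11T24, 11C08, 05B10, 11R06, 94A55}
\keywords{Gauss sum, difference set, Littlewood polynomial, merit factor, Mahler measure, equidistribution}

\begin{abstract}
We determine the limiting distribution on the unit circle of the modulus of the Littlewood polynomials attached to cyclic difference sets with Singer parameters. The limit is the same for the sets of Singer, Gordon--Mills--Welch, Maschietti, Dillon--Dobbertin and, in odd degree, No--Chung--Yun. In particular we obtain the asymptotic merit factors of the last three families, which were left open by G\"unther and Schmidt. For all five families we also evaluate the Mahler measure asymptotically and show that half of the zeros lie inside the unit disc. The main ingredient is a power saving for averages of products of Gauss sums $g(\chi^d)$ over $\bF_q$, for structured exponents $d$ which may exceed $\sqrt q$.
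\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Notation and conventions}
We always write $q=2^m$ with $m\geqslant5$, and $n=q-1$.
\begin{itemize}
\item Put $\ue(z)=\exp(2\pi iz)$, and $\psi(x)=(-1)^{\Tr x}$ for $x\in\bF_q$.
\item The group of characters of $\bF_q^\times$ is denoted by $\cX_q$.
\item For $\delta$ coprime to $m$, let $\lambda_\delta$ be a power of $2$ with $\lambda_\delta^\delta\equiv2\pmod n$. It is unique modulo $n$.
\item For a polynomial $f$, we denote by $\|f\|_\kappa$ its $L^\kappa$-norm on the unit circle, and by $M(f)=\exp\int_0^1\log|f(\ue(x))|\ud x$ its Mahler measure.
\item The random variables $X_h$ $(h\in\bZ)$ are uniform on the unit circle, $U$ is uniform on $[-\frac12,\frac12]$, and all of them are independent.
\end{itemize}

\subsection{Backgrounds}
Given $D\subseteq\bF_q^\times$, let $s_D(x)$ be $1$ for $x\in D$ and $-1$ otherwise, and put
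\[
u_D(\chi)=\frac1{\sqrt q}\sum_{x\in\bF_q^\times}s_D(x)\chi(x).
\]
Then $D$ is a \emph{difference set with Singer parameters} precisely when $|u_D(1)|=q^{-1/2}$ and $|u_D(\chi)|=1$ for all $\chi\neq1$. Two sets are called equivalent if one is obtained from the other by a map $x\mapsto ax^t$ with $a\neq0$ and $(t,n)=1$, possibly followed by taking the complement. Up to equivalence, the known examples are those coming from quadratic and sextic residues, and the following five families (see \cite{DD04}).
\begin{enumerate}[(i)]
\item Singer: $D=\{x:\Tr x=1\}$.
\item Gordon--Mills--Welch \cite{GMW62}: $D=\{x:\Tr_{\bF_q/\bF_Q}x\in E\}$, where $\bF_Q$ is a proper subfield and $E\subseteq\bF_Q^\times$ is any difference set with Singer parameters and $|E|=Q/2$.
\item Maschietti \cite{Ma98}: $m$ is odd and $D=\{x+x^h:x\in\bF_q\}\setminus\{0\}$, where $h$ is $6$, $\lambda_4^2+\lambda_4$ or $3\lambda_4^2+4$. These exponents define the hyperovals of Segre and Glynn.
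\item Dillon--Dobbertin \cite{DD04}: $D=\{(x+1)^d+x^d+1:x\in\bF_q\}\setminus\{0\}$, where $d=4^k-2^k+1$, $1\leqslant k<m/2$ and $(k,m)=1$.
\item No--Chung--Yun \cite{NCY98}: $3\nmid m$ and $D=\{(x+1)^d+x^d:x\in\bF_q\}\setminus\{0\}$, where $d=\lambda_3^2-\lambda_3+1$.
\end{enumerate}

We are concerned with the polynomials
\begin{equation}\label{eq:f}
f(z)=\sum_{0\leqslant j<L}s_D(\theta^j)z^j,
\end{equation}
where $\theta$ generates $\bF_q^\times$. If $L=n$, then $|f|=\sqrt q$ at every non-trivial $n$-th root of unity, and one asks how $f$ behaves in between. The traditional measure of this is the merit factor
\[
\MF(f)=\frac{\|f\|_2^4}{\|f\|_4^4-\|f\|_2^4}.
\]

In case (i), $f$ is known as a Galois polynomial. Jensen, Jensen and H\o holdt \cite{JJH91} showed that its merit factor tends to $3$ when $L=n$, and raised the question for other difference sets. Jedwab, Katz and Schmidt \cite{JKS13} treated (i) with general $L$. G\"unther and Schmidt computed the limits of all even norms in case (i) with $L=n$ \cite{GS17b}, and the merit factor in case (ii) and for the sextic residue sets \cite{GS17a}. The families (iii), (iv) and (v) were left open.

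Mahler measures are more delicate, because of the singularity of the logarithm. For the Fekete polynomials, which correspond to quadratic residues, an asymptotic formula is due to Klurman, Lamzouri and Munsch \cite{KLM23}; see \cite{Mo24,BKS25} for extensions. We are not aware of such a formula for any of the families (i)--(v).

\subsection{Equidistributions}
Denote by $\fD(q)$ the collection of all sets equivalent to one in (i)--(iv), or to one in (v) with $m$ odd. In the statements below, the set $D\in\fD(q)$ and the generator $\theta$ in \eqref{eq:f} may be chosen arbitrarily for each $q$. For $T>0$ and $w\in\bC$, consider the random series
\[
Z_T(w)=\sum_{h\in\bZ}X_h\frac{\sin\pi T(w-h)}{\pi(w-h)}.
\]

\begin{theorem}\label{thm:distribution}
Suppose that $q\rightarrow+\infty$ and $L/n\rightarrow T>0$. Then the random variables
\[
x\mapsto|f(\ue(x))|/\sqrt n
\]
on $[0,1]$ converge in distribution to $|Z_T(U)|$. Moreover, for each real $\kappa>0$ we have
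\[
\frac{\|f\|_\kappa}{\sqrt n}\rightarrow\big(\bE|Z_T(U)|^\kappa\big)^{1/\kappa}.
\]
\end{theorem}

The choice $\kappa=4$ shows that all these sets have the same asymptotic merit factor as the Singer sets.

\begin{corollary}\label{coro:merit}
Under the same assumptions, we have
\[
\frac1{\MF(f)}\rightarrow1-\frac{2T}3+4\sum_{1\leqslant l<T}\Big(1-\frac lT\Big)^2.
\]
In particular, $\MF(f)\rightarrow3$ if $L=n$.
\end{corollary}

For $L=n$ we can also handle the Mahler measure and the zeros.

\begin{theorem}\label{thm:Mahler}
Let $L=n$. As $q\rightarrow+\infty$, we have $M(f)=(c_0+o(1))\sqrt n$, where
\[
c_0=\frac e\pi\exp\Big(2\int_0^{1/2}\bE\log^+\Big|\sum_{h\neq0}\frac{tX_h}{t-h}\Big|\,\ud t\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:zeros}
Let $L=n$. As $q\rightarrow+\infty$, the polynomial $f$ has $(\frac12+o(1))n$ zeros in each of the regions $|z|<1$ and $|z|>1$.
\end{theorem}

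Note that $c_0\geqslant e/\pi=0.865\ldots$, while the constant for Fekete polynomials is $0.740\ldots$ by \cite{KLM23}. The zeros also behave differently, since a Fekete polynomial has asymptotically more than half of its zeros on the unit circle \cite{CGPS00}.

\subsection{Moments}
All the above results rest on an estimate for the mixed moments
\[
M_D(\boldsymbol\alpha,\boldsymbol\beta)=\frac1n\sum_{\chi\in\cX_q}\prod_{1\leqslant i\leqslant r}u_D(\chi\alpha_i)\overline{u_D(\chi\beta_i)},\qquad\boldsymbol\alpha,\boldsymbol\beta\in\cX_q^r.
\]
This equals $1+O(r/n)$ if $\boldsymbol\beta$ is a permutation of $\boldsymbol\alpha$.

\begin{theorem}\label{thm:moment}
For each $r\geqslant1$ there exists $\eta=\eta(r)>0$ such that
\[
M_D(\boldsymbol\alpha,\boldsymbol\beta)\ll_rq^{-\eta}
\]
whenever $D\in\fD(q)$ and $\boldsymbol\beta$ is not a permutation of $\boldsymbol\alpha$.
\end{theorem}

Averaging a product of shifted Gauss sums over all characters produces a hypergeometric sum, to which Katz's bound applies; see \cite[Chapter 9]{Ka88}, \cite{GS17b} and \cite[Section 2]{Xi21}. This suffices for (i) and (ii). In the other cases $u_D(\chi)$ is a product of three Gauss sums attached to powers $\chi^d$. Fixed exponents are covered by the work of Rojas-Le\'on \cite{RL24}. Here, however, $d$ can be of size $\sqrt q$ or larger. The relevant sheaves then have rank of order at least $\sqrt q$, and the resulting bound is trivial.

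To get past this, we regard $x,x^{2^k},x^{2^{2k}},\ldots$ as independent coordinates on a torus, where the large exponents become monomials of small degree. The group $\bF_q^\times$ is recovered as the set of fixed points of a root of the Frobenius map. This device is familiar from the Suzuki and Ree groups \cite[Section 11]{DL76}, and it leads to Proposition \ref{prop:Gauss} below. In passing from Theorem \ref{thm:moment} to the random series, we follow the interpolation approach of \cite{CGPS00,GS17b,KLM23}.

\section{Preliminaries}

\subsection{Gauss sums}
We normalize Gauss sums by
\[
g(\chi)=\frac1{\sqrt q}\sum_{x\in\bF_q^\times}\chi(x)\psi(x),
\]
so that $g(1)=-q^{-1/2}$ and $|g(\chi)|=1$ for $\chi\neq1$. In characteristic $2$, the classical identities take the following form, the last one being the Hasse--Davenport product formula.

\begin{lemma}\label{lm:Gauss}
For each $\chi\in\cX_q$ and each positive divisor $c$ of $q-1$, we have
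\[
g(\overline\chi)=\overline{g(\chi)},\qquad g(\chi^2)=g(\chi),\qquad g(\chi^c)=\prod_{\xi^c=1}g(\chi\xi).
\]
\end{lemma}

\subsection{Hypergeometric sums}
\begin{lemma}\label{lm:Katz}
Let $\alpha_1,\ldots,\alpha_a,\beta_1,\ldots,\beta_b\in\cX_q$, where $a+b\geqslant1$ and $\alpha_i\neq\beta_j$ for all $i,j$. For each $t\in\bF_q^\times$ we have\[
\Big|\frac1n\sum_{\chi\in\cX_q}\overline\chi(t)\prod_ig(\chi\alpha_i)\prod_j\overline{g(\chi\beta_j)}\Big|\leqslant\frac{\max\{a,b\}}{\sqrt q}.
\]
\end{lemma}

\begin{proof}
By orthogonality, the average is $q^{-(a+b)/2}$ times
\[
\sum_{x_1\cdots x_a=ty_1\cdots y_b}\prod_i\alpha_i(x_i)\psi(x_i)\prod_j\overline{\beta_j}(y_j)\psi(y_j),
\]
with all variables in $\bF_q^\times$. By \cite[Theorem 8.4.2]{Ka90}, this sum has modulus at most $\max\{a,b\}q^{(a+b-1)/2}$.
\end{proof}

\subsection{Tools from \'etale cohomology}
Fix an odd prime $\ell$, and write $\cL_\psi$ and $\cL_\rho$ for the $\ell$-adic Artin--Schreier and Kummer sheaves. Cohomology is taken over $\overline\bF_2$, and $[c]$ denotes the $c$-th power map of a torus.

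\begin{lemma}\label{lm:trace}
Let $\tau$ be an endomorphism of $\Gm^M$ which permutes the coordinates and raises each of them to a power of $2$. Let $S\subseteq\Gm^M$ be a closed subvariety over $\bF_2$ with $\tau(S)\subseteq S$, and put $F=\tau\circ[2^k]$ with $k\geqslant1$. For any lisse sheaf $\cL$ on $S_{\overline\bF_2}$ and any isomorphism $\Phi:F^*\cL\rightarrow\cL$, we have
\[
\sum_{x\in S^F}\tr(\Phi_x)=\sum_i(-1)^i\tr\big(\Phi\mid H^i_c(S,\cL)\big).
\]
\end{lemma}

This is a case of Deligne's conjecture (Fujiwara's theorem), in the effective form of Varshavsky \cite[Theorem 2.3.2]{Va07}. Indeed, $\tau$ extends to the closure of $S$ in $(\bP^1)^M$ and preserves the boundary. The second projection of the correspondence $(\tau,\mathrm{id})$ has ramification $1$, so that every $k\geqslant1$ is admissible.

The next lemma follows from \cite[Theorem 12]{Ka01}.

\begin{lemma}\label{lm:Betti}
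Let $S\subseteq\Gm^M$ be defined by at most $M$ polynomial equations of degree at most $\Delta$. For any characters $\rho_1,\ldots,\rho_M$, we have
\[
\sum_i\dim H^i_c\Big(S,\cL_\psi(x_1+\cdots+x_M)\otimes\bigotimes_l\cL_{\rho_l}(x_l)\Big)\ll_M\Delta^{O_M(1)}.
\]
\end{lemma}

\subsection{Transformations of $u_D(\chi)$}
The following formulae are known; see \cite{EHKX99,Di99,DD04,ADP15}.

\begin{lemma}\label{lm:transform}
Let $\chi\in\cX_q$ with $\chi^3\neq1$. In cases {\rm(i)} and {\rm(ii)} we have
\begin{equation}\label{eq:GMW}
u_D(\chi)=g(\chi)\,\omega(\chi|_{\bF_Q^\times})
\end{equation}
for some function $\omega$ of modulus $1$, where $Q=2$ in case {\rm(i)}. In case {\rm(iii)}, in case {\rm(iv)}, and in case {\rm(v)} with $m$ odd, we have respectively
\begin{align}
u_D(\chi^{h-1})&=g(\chi)g(\chi^{h-1})g(\chi^{-h}),\qquad(h-1,n)=1,\label{eq:Maschietti}\\
u_D(\chi)&=g(\chi)g(\chi^{2^k+1})g(\chi^{-3}),\label{eq:DD}\\
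u_D(\chi)&=-g(\chi)g(\chi^{\lambda_3^2-1})g(\chi^{-\lambda_3^2+\lambda_3-1}).\label{eq:NCY}
\end{align}
\end{lemma}

\begin{proof}
We have $u_D(\chi)=2q^{-1/2}\sum_{x\in D}\chi(x)$. In cases (i) and (ii), the last sum is the product of $\sum_{y\in E}\chi(y)$ and the sum of $\chi$ over the elements of relative trace $1$. If $\chi$ is trivial on $\bF_Q^\times$, these factors are $Q/2$ and $-\sqrt q\,g(\chi)/Q$. Otherwise the first has modulus $\sqrt Q/2$, and the second is $\sqrt q\,g(\chi)$ divided by the unnormalized Gauss sum of $\chi|_{\bF_Q^\times}$. This gives \eqref{eq:GMW}.

In case (iii), the hyperoval property implies that $x\mapsto x+x^h$ is two-to-one and $(h(h-1),n)=1$; see \cite{Ma98}. Hence
\[
\sqrt q\,u_D(\chi^{h-1})=\sum_x\chi(x^{h-1})\chi^{h-1}(1+x^{h-1})
\]
is the Jacobi sum of $\chi$ and $\chi^{h-1}$, and \eqref{eq:Maschietti} follows. Formula \eqref{eq:DD} is that of Dillon and Dobbertin \cite{DD04}; see also \cite{ADP15}.

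In case (v), write $\lambda=\lambda_3$. Since $d(\lambda+1)\equiv3\pmod n$, both $d$ and $\lambda+1$ are coprime to $n$. For this Kasami exponent, the map $v\mapsto(v+1)^d+v^d$ is two-to-one, and Dillon \cite{Di99} proved that
\[
\Big(\sum_{x\in\bF_q}\psi(x^d+xy)\Big)^2=q\big(1-\psi(y^{\lambda+1})\big).
\]
Multiply by $\chi^d(y)$ and sum over $y\neq0$. On the left, expand the square and write the two variables as $zv$ and $z(v+1)$. On the right, use $d\equiv(\lambda+1)(\lambda^2-1)\pmod n$. We obtain
\[
q\,g(\chi^d)g(\overline\chi)\sum_v\chi((v+1)^d+v^d)=-q^{3/2}g(\chi^{\lambda^2-1}),
\]
which is \eqref{eq:NCY}.
\end{proof}

\section{Gauss sums with large exponents}\label{sec:large}

Embed $\cX_q$ into $\cX_{q^e}$ by composing with the norm, and let $\cX$ be the direct limit of these groups. For $\rho\in\cX$ and an integer $c\neq0$, define
\[
\Div(c,\rho)=\sgn(c)\sum_{\substack{\xi\in\cX\\ \xi^c\rho=1}}\langle\xi\rangle
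\]
in the group ring $\bZ[\cX]$, whose basis elements we write as $\langle\xi\rangle$. The number of terms is the odd part of $|c|$.

Suppose that
\[
m=\delta k+j,\qquad\delta,k\geqslant1,\quad j\geqslant0,
\]
and let $\sigma$ be an inverse of $2^k$ modulo $n$. Take $\rho_1,\ldots,\rho_N\in\cX_q$, and non-zero polynomials $P_1,\ldots,P_N\in\bZ[Y]$ of degree less than $\delta$ with coefficients in $[-W,W]$. We consider the average
\[
\Sigma=\frac1n\sum_{\chi\in\cX_q}\prod_{1\leqslant\nu\leqslant N}g(\chi^{P_\nu(\sigma)}\rho_\nu).
\]

\begin{proposition}\label{prop:Gauss}
Assume that each non-constant $P_\nu$ has at least two non-zero coefficients, and that
\[
\fd:=\sum_{P_\nu\text{ constant}}\Div(P_\nu,\rho_\nu)\neq0.
\]
Then
\begin{equation}\label{eq:Sigma-general}
\Sigma\ll(2^jW)^Cq^{-\frac1{2\delta}},
\end{equation}
where $C$ and the implied constant depend only on $N$ and $\delta$. Suppose moreover that $\delta=1$, $j=0$, and that all $P_\nu$ lie in $\{\pm1,\pm3,\pm d\}$ for an odd integer $d\geqslant3$. Then
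\begin{equation}\label{eq:Sigma-linear}
\Sigma\ll_Nd\,q^{-\frac12}.
\end{equation}
\end{proposition}

The rest of this section is devoted to the proof.

\subsection{A cohomological interpretation}
On $G=\Gm^\delta$, define
\[
\tau(x_0,\ldots,x_{\delta-1})=(x_{\delta-1}^{2^j},x_0,\ldots,x_{\delta-2}),\qquad F=\tau\circ[2^k].
\]
We have $F^\delta=[q]$, and the fixed points of $F$ are
\[
G^F=\{(x,x^{2^k},\ldots,x^{2^{(\delta-1)k}}):x\in\bF_q^\times\}.
\]
On $G^F$ the map $\tau$ agrees with $[\sigma]$, so that $P_\nu(\tau)$ agrees with $[P_\nu(\sigma)]$.

Put $M=N\delta$, and write the points of $G^N=\Gm^M$ as $(\bx_\nu)_{1\leqslant\nu\leqslant N}$ with $\bx_\nu=(x_{\nu,i})_{0\leqslant i<\delta}$. Let $S\subseteq G^N$ be the subgroup defined by
\[
\prod_\nu P_\nu(\tau)(\bx_\nu)=1,
\]
with its reduced structure. It is smooth, and stable under $\tau$ and $F$. Let $v_{\nu,i}=(v_{\nu,i,l})_{0\leqslant l<\delta}$ be the coefficient vector of $Y^iP_\nu$ modulo $Y^\delta-2^j$. Then the equations of $S$ are
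\begin{equation}\label{eq:S}
\prod_{\nu,i}x_{\nu,i}^{v_{\nu,i,l}}=1\qquad(0\leqslant l<\delta).
\end{equation}
Observe that $|v_{\nu,i,l}|\leqslant2^jW$, and that $v_{\nu,i}$ has as many non-zero entries as $P_\nu$ has non-zero coefficients.

On $S$ over $\bF_q$, consider the rank one sheaves
\[
\cG=\bigotimes_\nu\cL_\psi(x_{\nu,0})\otimes\cL_{\rho_\nu}(x_{\nu,0}),\qquad\cL=\bigotimes_{0\leqslant i<\delta}(F^i)^*\cG.
\]
For $1\leqslant i<\delta$, the function $x_{\nu,0}\circ F^i$ is $x_{\nu,\delta-i}$ raised to a power of $2$. Since $\cL_\psi(x^2)\simeq\cL_\psi(x)$, we find
\begin{equation}\label{eq:L}
\cL\simeq\cL_\psi\Big(\sum_{\nu,i}x_{\nu,i}\Big)\otimes\cL',\qquad\cL'=\bigotimes_{\nu,i}\cL_{\rho_{\nu,i}}(x_{\nu,i}),
\end{equation}
for some $\rho_{\nu,i}\in\cX_q$ with $\rho_{\nu,0}=\rho_\nu$. If $B$ denotes the sum of the dimensions of all $H^i_c(S,\cL)$, then Lemma \ref{lm:Betti} gives
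\begin{equation}\label{eq:B}
B\ll(2^jW)^C.
\end{equation}

The Frobenius isomorphism $(F^\delta)^*\cG\rightarrow\cG$, tensored with the identity on the other $\delta-1$ factors, defines an isomorphism $\Phi:F^*\cL\rightarrow\cL$. Its $\delta$-th iterate is the Frobenius isomorphism of $\cL$. At a fixed point of $F$, its trace is the Frobenius trace of $\cG$. By orthogonality and Lemma \ref{lm:trace}, we therefore have
\begin{equation}\label{eq:Sigma-trace}
q^{\frac N2}\Sigma=\sum_{\substack{x_1,\ldots,x_N\in\bF_q^\times\\ \prod x_\nu^{P_\nu(\sigma)}=1}}\prod_\nu\psi(x_\nu)\rho_\nu(x_\nu)=\sum_i(-1)^i\tr\big(\Phi\mid H^i_c(S,\cL)\big).
\end{equation}
By Deligne \cite{De80}, each eigenvalue of $\Phi^\delta$ on $H^i_c(S,\cL)$ has modulus $q^{w/2}$ for an integer $w\leqslant i$, its weight. We will show that all weights are at most $M-1$. The eigenvalues of $\Phi$ then have modulus at most $q^{(M-1)/(2\delta)}$, and \eqref{eq:Sigma-trace} yields
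\begin{equation}\label{eq:Sigma-B}
|\Sigma|\leqslant Bq^{-\frac1{2\delta}}.
\end{equation}

\subsection{Bounding the weights}
\begin{lemma}\label{lm:vanishing}
We have $H^i_c(S,\cL)=0$ for $i>M$.
\end{lemma}

\begin{proof}
Put $s=\dim S$. The inclusion $\iota:S\rightarrow\bA^M$ is an affine immersion, so $\iota_!\cL'[s]$ is perverse. Its Fourier transform $\cK$ is then perverse as well \cite[Section 1.3]{La87}. The stalk of $\cK$ at $y$ is
\[
R\Gamma_c\big(S,\cL_\psi(x\cdot y)\otimes\cL'\big)[M+s].
\]
Now $\cL'$ is geometrically invariant under translations in the group $S$. Hence, for every $y\in S$, this stalk is isomorphic to $R\Gamma_c(S,\cL)[M+s]$. If $H^i_c(S,\cL)\neq0$, the support of $\mathcal H^{i-M-s}(\cK)$ thus contains $S$. Perversity forces $s\leqslant M+s-i$.
\end{proof}

\begin{lemma}\label{lm:weight}
There is no eigenvalue of weight $M$.
\end{lemma}

\begin{proof}
Let $g_e$ denote the normalized Gauss sum over $\bF_{q^e}$. Apply the usual trace formula to $\cL$ over this field, and detect the equations \eqref{eq:S} by characters. In view of \eqref{eq:L}, we get
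\[
q^{-\frac{eM}2}\sum_i(-1)^i\tr\big(\Phi^{\delta e}\mid H^i_c(S,\cL)\big)=\Sigma_e,
\]
where
\[
\Sigma_e=\frac1{(q^e-1)^\delta}\sum_{\chi_0,\ldots,\chi_{\delta-1}\in\cX_{q^e}}\ \prod_{\nu,i}g_e\Big(\rho_{\nu,i}\prod_l\chi_l^{v_{\nu,i,l}}\Big).
\]
By Lemma \ref{lm:vanishing}, no weight exceeds $M$, and the weight $M$ can occur only in degree $M$. If it occurs $b$ times, then
\[
(-1)^M\Sigma_e=z_1^e+\cdots+z_b^e+o(1)
\]
with $|z_1|=\cdots=|z_b|=1$. By simultaneous approximation, the right-hand side has $b$ as a limit point along the multiples of any given integer. It therefore suffices to show that $\Sigma_e\rightarrow0$ along the multiples of some integer. In the rest of this proof, implied constants may depend on everything except $e$.

Suppose first that $\delta=1$, so that all $P_\nu$ are constant. Take $e$ so divisible that $\cX_{q^e}$ contains the supports of all $\Div(P_\nu,\rho_\nu)$. Lemma \ref{lm:Gauss} gives
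\[
g_e(\chi^{P_\nu}\rho_\nu)=\prod_{\xi^{P_\nu}\rho_\nu=1}g_e(\chi\overline\xi)
\]
if $P_\nu>0$, and the complex conjugate of this product if $P_\nu<0$. We may cancel pairs of conjugate factors, which affects only $O(1)$ values of $\chi$. Some factor survives since $\fd\neq0$, and Lemma \ref{lm:Katz} yields $\Sigma_e\ll q^{-e/2}$. This proves the lemma for $\delta=1$. By \eqref{eq:B} and \eqref{eq:Sigma-B}, it also proves \eqref{eq:Sigma-general} for $\delta=1$ and every $q$.

For $\delta\geqslant2$, we fix $\chi_1,\ldots,\chi_{\delta-1}$ and average over $\chi_0$. The factors with $v_{\nu,i,0}=0$ do not depend on $\chi_0$ and have modulus at most $1$. The others form an average of the type just treated, over $\bF_{q^e}$, with divisor
\begin{equation}\label{eq:divisor}
\sum_{v_{\nu,i,0}\neq0}\Div\Big(v_{\nu,i,0},\ \rho_{\nu,i}\prod_{l\geqslant1}\chi_l^{v_{\nu,i,l}}\Big).
\end{equation}
If $P_\nu$ is constant, only $i=0$ appears here, and these terms add up to $\fd$. If $P_\nu$ is non-constant, then $v_{\nu,i,l}\neq0$ for some $l\geqslant1$. The support of such a term contains a given character for only a proportion $O(q^{-e})$ of the tuples $(\chi_1,\ldots,\chi_{\delta-1})$. Outside a proportion $O(q^{-e})$, no such support meets that of $\fd$, and so \eqref{eq:divisor} is non-zero. The case $\delta=1$, $j=0$ of \eqref{eq:Sigma-general} then bounds the average over $\chi_0$ by $O(q^{-e/2})$. Thus $\Sigma_e\ll q^{-e/2}$ again.
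\end{proof}

This establishes \eqref{eq:Sigma-B}, and with it \eqref{eq:Sigma-general}.

\subsection{Proof of \eqref{eq:Sigma-linear}}
By \eqref{eq:Sigma-B}, we only need to show that $B\ll_Nd$. Let $I$ be the set of $\nu$ with $|P_\nu|\leqslant3$, and $J$ its complement. Define maps $\pi_I:\Gm^I\rightarrow\Gm$ and $\pi_J:\Gm^J\rightarrow\Gm$ by
\[
\pi_I=\prod_{\nu\in I}x_\nu^{P_\nu},\qquad\pi_J=\prod_{\nu\in J}x_\nu^{-\sgn(P_\nu)}.
\]
Let $\cK_I$ and $\cK_J$ be the direct images with compact support of the corresponding factors of $\cL$. Since $S$ is given by $\pi_I=\pi_J^d$, base change and the K\"unneth formula show that
\[
R\Gamma_c(S,\cL)\simeq R\Gamma_c(\Gm,[d]^*\cK_I\otimes\cK_J).
\]
The maps $\pi_I$ and $\pi_J$ have degree $O_N(1)$. By \cite[Sections 6 and 7]{SFFK23}, the cohomology sheaves of $\cK_I$ and $\cK_J$ therefore have stalks of dimension $O_N(1)$, at most $O_N(1)$ singular points, and Swan conductors $O_N(1)$. Pulling back by the tame cover $[d]$ multiplies the number of singular points and the total Swan conductor by at most $d$. Hence the cohomology sheaves of the tensor product have bounded stalks, $O_N(d)$ singular points and total Swan conductor $O_N(d)$. This bounds their $H^0_c$ and $H^2_c$, and the Grothendieck--Ogg--Shafarevich formula bounds their $H^1_c$, all by $O_N(d)$. The proof of Proposition \ref{prop:Gauss} is now complete.

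\section{Proof of Theorem \ref{thm:moment}}

Replacing $D$ by an equivalent set changes $u_D(\chi)$ into $\pm\chi(a)u_D(\chi^t)$ with $(t,n)=1$. Such a change does not affect the assertion. The characters excluded in Lemma \ref{lm:transform} contribute $O(r/n)$ to $M_D(\boldsymbol\alpha,\boldsymbol\beta)$. We may thus replace $u_D(\chi)$ by the right-hand side of the appropriate formula among \eqref{eq:GMW}--\eqref{eq:NCY}.

In cases (i) and (ii), the $2r$ factors involving $\omega$ multiply to a function of $\chi|_{\bF_Q^\times}$ of modulus $1$. Expand it as $\sum_{t\in\bF_Q^\times}c_t\overline\chi(t)$. Parseval and Cauchy--Schwarz give $\sum_t|c_t|\leqslant Q^{1/2}\leqslant q^{1/4}$. After cancelling the common entries of $\boldsymbol\alpha$ and $\boldsymbol\beta$, we deduce from Lemma \ref{lm:Katz} that $M_D(\boldsymbol\alpha,\boldsymbol\beta)\ll_rq^{-1/4}$.

In each remaining case, we will write our product of three Gauss sums as
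\begin{equation}\label{eq:shape}
\prod_{c\in\cC}g(\chi^c)\prod_{P\in\cP}g(\chi^{P(\sigma)}).
\end{equation}
Here each $P\in\cP$ has at least two non-zero coefficients, and $\cC$ is $\{1\}$, $\{1,-3\}$ or $\{1,-3,d\}$ with $d\geqslant3$ odd. The moment then becomes an average $\Sigma$ as in Section \ref{sec:large}, with $N=6r$ and
\[
\fd=\Big(\sum_i\langle\overline{\alpha_i}\rangle-\sum_i\langle\overline{\beta_i}\rangle\Big)\cdot\sum_{c\in\cC}\Div(c,1).
\]
We claim that $\fd\neq0$. The first factor is non-zero by hypothesis. Choose a finite subgroup of $\cX$ containing all the supports. Each character of this subgroup maps $\Div(c,1)$ to $0$ or $c$, and thus maps the second factor to one of $1,-2,d+1,d-2$. None of these vanishes, so the second factor is not a zero divisor. This proves the claim, and Proposition \ref{prop:Gauss} applies.

\subsection{The sets of Maschietti and No--Chung--Yun}
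For $h=6$, we have $g(\chi^{-6})=g(\chi^{-3})$. We take $\delta=1$, $j=0$, $\cC=\{1,-3,5\}$ and $\cP=\emptyset$, and obtain the bound $O_r(q^{-1/2})$.

Otherwise, let $\delta=4$ in case (iii) and $\delta=3$ in case (v), and put $\lambda=\lambda_\delta$. The exponents in \eqref{eq:Maschietti} and \eqref{eq:NCY}, apart from $1$, form one of the pairs
\[
(\lambda^2+\lambda-1,\,-\lambda^2-\lambda),\qquad(3\lambda^2+3,\,-3\lambda^2-4),\qquad(\lambda^2-1,\,-\lambda^2+\lambda-1).
\]
Write $m=\delta k+j$ with $0<j<\delta$, so that $(j,\delta)=1$. Since $\sigma^\delta\equiv2^j\pmod n$, we have $\sigma\equiv\lambda^j$. Modulo $n$, the powers $1,\sigma,\ldots,\sigma^{\delta-1}$ are therefore a permutation of $1,\lambda,\ldots,\lambda^{\delta-1}$, up to factors $1$, $2$ or $4$. So four times each exponent above is congruent to some $P(\sigma)$, where $P$ has degree less than $\delta$ and bounded integer coefficients, at least two of which are non-zero. As $g(\chi^4)=g(\chi)$, we arrive at \eqref{eq:shape} with $\cC=\{1\}$. Now \eqref{eq:Sigma-general} gives
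\[
M_D(\boldsymbol\alpha,\boldsymbol\beta)\ll_rq^{-\frac1{2\delta}}\leqslant q^{-\frac18}.
\]

\subsection{The sets of Dillon--Dobbertin}
Let $k$ be as in (iv). We apply Proposition \ref{prop:Gauss} in two ways. With $\delta=1$, $\cC=\{1,-3,2^k+1\}$ and $\cP=\emptyset$, it follows from \eqref{eq:Sigma-linear} that
\[
M_D(\boldsymbol\alpha,\boldsymbol\beta)\ll_r2^kq^{-\frac12}=2^{-(m-2k)/2}.
\]
Alternatively, take $\delta=2$ and $j=m-2k$. Then $g(\chi^{2^k+1})=g(\chi^{1+\sigma})$ by Lemma \ref{lm:Gauss}, which gives \eqref{eq:shape} with $\cC=\{1,-3\}$ and $\cP=\{1+Y\}$. From \eqref{eq:Sigma-general} we infer
\[
M_D(\boldsymbol\alpha,\boldsymbol\beta)\ll_r2^{C(m-2k)}q^{-\frac14}
\]
for some $C=C(r)\geqslant1$. Use the first bound if $m-2k\geqslant m/(8C)$, and the second one otherwise. This proves Theorem \ref{thm:moment} with $\eta=1/(16C)$.

\section{Proof of Theorem \ref{thm:distribution} and Corollary \ref{coro:merit}}

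For later use, we also consider circles close to the unit circle. Theorem \ref{thm:distribution} is the case $y=0$ of the next lemma.

\begin{lemma}\label{lm:distribution}
Fix $y\in\bR$, and suppose that $q\rightarrow+\infty$ and $L/n\rightarrow T>0$. Then the random variables $x\mapsto q^{-1/2}|f(\ue(x+iy/n))|$ on $[0,1]$ converge to $e^{-\pi Ty}|Z_T(U+iy)|$ in distribution, and all their positive moments converge accordingly.
\end{lemma}

\begin{proof}
Let $\chi$ be the character with $\chi(\theta)=\ue(1/n)$. For $a\in\bZ/n\bZ$ and $w\in\bC$, put
\begin{equation}\label{eq:Fa}
F_a(w)=\frac1{\sqrt q}f\Big(\ue\Big(\frac{a+w}n\Big)\Big),\qquad K_n(w)=\frac1n\sum_{0\leqslant j<L}\ue\Big(\frac{jw}n\Big).
\]
Our random variable has the same law as $|F_a(U+iy)|$, with $a$ uniform and independent of $U$. By Fourier inversion,
\[
F_a(w)=\sum_{|h|<n/2}u_D(\chi^{a+h})K_n(w-h).
\]
Let $w=t+iy$ with $|t|\leqslant\frac12$. Summing the geometric series, we find
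\begin{equation}\label{eq:kernel}
K_n(w-h)\ll_{T,y}\frac1{1+|h|}\qquad(|h|<n/2).
\end{equation}
For fixed $h$, we also have
\[
|K_n(w-h)|\rightarrow\Big|\int_0^T\ue(v(w-h))\ud v\Big|=e^{-\pi Ty}\Big|\frac{\sin\pi T(w-h)}{\pi(w-h)}\Big|.
\]

Fix an integer $r\geqslant1$, expand $|F_a(w)|^{2r}$ and average over $a$. The coefficient of $\prod_iK_n(w-h_i)\overline{K_n(w-h_i')}$ is a moment $M_D(\boldsymbol\alpha,\boldsymbol\beta)$. By Theorem \ref{thm:moment} and the remark preceding it, this coefficient equals $\bE\prod_iX_{h_i}\overline{X_{h_i'}}+O_r(q^{-\eta})$. In view of \eqref{eq:kernel}, it follows that
\[
\frac1n\sum_a|F_a(w)|^{2r}=\bE\Big|\sum_{|h|<n/2}X_h|K_n(w-h)|\Big|^{2r}+O_{r,T,y}\big(q^{-\eta}(\log q)^{2r}\big).
\]
For any square-summable sequence $(c_h)$, expanding the power shows that
\[
\bE\Big|\sum_hc_hX_h\Big|^{2r}\leqslant r!\Big(\sum_h|c_h|^2\Big)^r.
\]
By \eqref{eq:kernel} and dominated convergence, the $2r$-th moment of our random variable thus tends to that of $e^{-\pi Ty}|Z_T(U+iy)|$. The latter is at most $r!A^r$ for some $A=A(T,y)$, so these moments determine the limit law. The method of moments now gives convergence in distribution. The remaining positive moments converge by uniform integrability.
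\end{proof}

To deduce Corollary \ref{coro:merit}, put $V(t)=(\sin(\pi Tt)/(\pi t))^2$. Its Fourier transform is $\max\{T-|v|,0\}$. By Poisson summation and Parseval's identity,
\begin{align*}
\bE|Z_T(U)|^4&=2\int_{-1/2}^{1/2}\Big(\sum_hV(t-h)\Big)^2\ud t-\int_\bR V(t)^2\ud t\\
&=2\sum_{|l|<T}(T-|l|)^2-\frac{2T^3}3.
\end{align*}
Since $\|f\|_2^2=L$, Theorem \ref{thm:distribution} gives $1/\MF(f)\rightarrow T^{-2}\bE|Z_T(U)|^4-1$, as required.

\section{Proof of Theorems \ref{thm:Mahler} and \ref{thm:zeros}}

From now on $L=n$. For $y\in[-1,1]$, define
\[
J_n(y)=\int_0^1\log\frac{|f(\ue(x+iy/n))|}{\sqrt q}\ud x,\qquad\Psi(y)=\bE\log|Z_1(U+iy)|.
\]

\begin{lemma}\label{lm:log}
For fixed $y$, the number $\Psi(y)$ is finite, and $J_n(y)\rightarrow\Psi(y)-\pi y$ as $q\rightarrow+\infty$.
\end{lemma}

\begin{proof}
With $F_a$ as in \eqref{eq:Fa}, put $R_a=1+\max_{|w|\leqslant8}|F_a(w)|$. For $|v|\leqslant9$, Parseval's identity gives
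\[
\frac1n\sum_a\int_{-9}^9|F_a(t+iv)|^2\ud t=\frac{18}q\sum_{0\leqslant j<n}e^{-4\pi jv/n}\ll1.
\]
As $|F_a|^2$ is subharmonic, we conclude that $\sum_aR_a^2\ll n$. On the other hand, $|F_a(0)|=|u_D(\chi^a)|$ equals $1$ for $a\neq0$, and $q^{-1/2}$ for $a=0$. Lemma \ref{lm:Jensen} in the appendix then yields
\[
\frac1n\sum_a\int_{-1/2}^{1/2}\big(\log|F_a(t+iy)|\big)^2\ud t\ll\frac1n\sum_a(\log R_a)^2+\frac{(\log q)^2}n\ll1.
\]
The logarithms are therefore uniformly integrable, and the result follows from Lemma \ref{lm:distribution}.
\end{proof}

Write $b_h(w)=|\sin\pi(w-h)|/|\pi(w-h)|$. Integrating first over $X_0$ by Jensen's formula, we find
\begin{equation}\label{eq:Psi}
\Psi(y)=\int_{-1/2}^{1/2}\bE\log\max\Big\{b_0(t+iy),\Big|\sum_{h\neq0}b_h(t+iy)X_h\Big|\Big\}\ud t.
\end{equation}
We have $b_h(t)/b_0(t)=|t/(t-h)|$ and $\int_{-1/2}^{1/2}\log b_0(t)\ud t=1-\log\pi$. Hence $\Psi(0)=\log c_0$, and Lemma \ref{lm:log} with $y=0$ proves Theorem \ref{thm:Mahler}.

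We now turn to the zeros, and first show that
\begin{equation}\label{eq:Psi-derivative}
\Psi(y)-\Psi(0)=o(|y|)\qquad(y\rightarrow0).
\end{equation}
In the range of \eqref{eq:Psi} we have $b_0(t+iy)\gg1$, so that
\[
|\Psi(y)-\Psi(0)|\ll\int_{-1/2}^{1/2}\Big(\sum_h|b_h(t+iy)-b_h(t)|^2\Big)^{1/2}\ud t.
\]
Each difference is $O(|y|/(1+|h|))$ uniformly. For fixed $h$ and $t\neq0$ it is also $O(y^2)$, because $b_h(t+iy)$ is a smooth even function of $y$. Dominated convergence gives \eqref{eq:Psi-derivative}.

By Jensen's formula,
\[
J_n(y)=\sum_{f(z)=0}\log\max\{|z|,e^{-2\pi y/n}\}-\tfrac12\log q.
\]
Let $N_<$ and $N_\leqslant$ count the zeros in the open and the closed unit disc, respectively. For $y>0$, a termwise comparison shows that
\[
J_n(0)-J_n(y)\leqslant\frac{2\pi y}nN_<\leqslant\frac{2\pi y}nN_\leqslant\leqslant J_n(-y)-J_n(0).
\]
Divide by $2\pi y$, and let $q\rightarrow+\infty$ and then $y\rightarrow0$. By Lemma \ref{lm:log} and \eqref{eq:Psi-derivative}, both $N_</n$ and $N_\leqslant/n$ tend to $\frac12$. This proves Theorem \ref{thm:zeros}.

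\section{Concluding remarks}

\subsection{No--Chung--Yun sets in even degree}
These are the only sets in (i)--(v) that we have not covered. The parity of $m$ enters only through our derivation of \eqref{eq:NCY}. If this identity is available for even $m$, up to sign, then all our results extend to that case with the same proofs.

\subsection{Mahler measures for other lengths}
The proof of Lemma \ref{lm:log} uses the exact value of $|f|$ at the $n$-th roots of unity, which is special to $L=n$. We expect that $M(f)/\sqrt n\rightarrow\exp(\bE\log|Z_T(U)|)$ for every $T>0$. Theorem \ref{thm:distribution} gives only the corresponding upper bound.

\appendix

\section{A logarithmic integral}

The following estimate is standard, and we include the short proof.

\begin{lemma}\label{lm:Jensen}
Let $H$ be an entire function with $H(0)\neq0$ and $|H(w)|\leqslant R$ for $|w|\leqslant8$. For any segment $I$ in the disc $|w|\leqslant2$, we have
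\[
\int_I\big(\log|H(w)|\big)^2|\ud w|\ll(\log R)^2+(\log|H(0)|)^2,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\Gamma(w,z)\geqslant0$ be the Green function of the disc $|w|<8$. The Poisson--Jensen formula reads
\[
\log\frac R{|H(w)|}=\phi(w)+\sum_z\Gamma(w,z),
\]
where $\phi\geqslant0$ is harmonic and $z$ runs over the zeros of $H$ in this disc. For $w\in I$, Harnack's inequality gives $\phi(w)\ll\phi(0)$, and also $\Gamma(w,z)\ll\Gamma(0,z)$ if $|z|>4$. If $|z|\leqslant4$, then $\|\Gamma(\cdot,z)\|_{L^2(I)}\ll1$, while $\Gamma(0,z)\geqslant\log2$. By the triangle inequality, the $L^2(I)$-norm of $\log(R/|H|)$ is $O(\log(R/|H(0)|))$, and the lemma follows.
\end{proof}

\end{document}
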